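\documentclass[a4paper,10pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{algpseudocode}

\title{Simpler proofs for space efficient linear time BFS, DFS and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Banerjee, Chakraborty, Raman and Satti (2016) gave an $n+o(n)$ bit dictionary with a constant time {\it findany} operation, a linear time breadth first search (BFS) in $2n+o(n)$ bits, and linear time algorithms for depth first search (DFS), chain decomposition, cut vertices and bridges in $O(n\lg(2+m/n))$ bits. We give short proofs of all three results, without using any data structure as a black box.

Two observations do the work. For the dictionary, it is enough to keep a list of the {\em empty} blocks that immediately precede a non-empty block, and these blocks have room for their own links. The update then takes three lines. For DFS and its applications, we round the field lengths in each small group of vertices up to multiples of the group's own average length. The layout of every group then fits in a word, and one table lookup replaces the select structure of earlier proofs.
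\end{abstract}

\section{Introduction}

The textbook graph searches keep a queue or a stack of vertex names, which can take $\Theta(n\lg n)$ bits.\footnote{Throughout, $\lg$ is the binary logarithm.} When the graph is large and writable memory is scarce, one would like to use less while keeping the running time linear. Banerjee, Chakraborty, Raman and Satti~\cite{BCRS} showed how to do this for BFS, for DFS and for the classical connectivity tests. Most of the technical weight of their proofs lies in the underlying data structures. This paper replaces those structures with simpler ones.

\subsection{Model of Computation}

We work in the model of~\cite{BCRS}: a word RAM with words of $\Omega(\lg n)$ bits, read-only input and write-only output. Space is the number of bits of working memory, whose initial contents are arbitrary. Any $O(\lg n)$ consecutive bits can be read or written in constant time. We assume that $n$ exceeds a suitable constant and that $\lceil\lg n\rceil$ is supplied with $n$. The latter matters only for constant time initialization, where the block sizes of~\cite{BCRS} need it too.

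The input is a simple graph $G$ with vertex set $V=\{1,\dots,n\}$ and $m$ edges, given by adjacency arrays. As in~\cite{BCRS}, a vertex of a directed graph has an out-array and an in-array, although the latter turns out to be dispensable. In an undirected graph both terms mean the adjacency array. We never use cross pointers.

\subsection{Our results and organization of the paper}

The paper~\cite{BCRS} has three headline results, its Theorems 3, 5 and 21. We prove each of them in full.
\begin{itemize}
\item Section~\ref{sec:dict} gives the findany dictionary, including enumeration and constant time initialization, in $n+O(n/\lg n)$ bits.
\item Section~\ref{sec:bfs} derives linear time BFS in $2n+O(n/\lg n)$ bits.
\item Section~\ref{sec:dfs}, which is independent of the other two, gives DFS, chain decomposition, both connectivity tests, and all cut vertices and bridges, in linear time and $O(n\lg(2+m/n))$ bits. This bound is written $O(n\lg(m/n))$ in~\cite{BCRS}. The added $2$ makes it meaningful when $m$ is close to $n$.
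\end{itemize}
We do not revisit the other results of~\cite{BCRS}, such as the dictionary for several sets, the superlinear time tradeoffs and the decrement structure.

\subsection{Related Work}

\paragraph{Dictionaries.}
The structure of~\cite{BCRS} has two levels of blocks, with queues and back pointers on both levels. Hagerup and Kammer~\cite[Section 2]{HK}, who use the name {\em choice dictionary}, give a shorter construction. It has two levels of summary bits, topped by a permutation and its inverse. Hagerup~\cite{Hag17}, building on Katoh and Goto~\cite{KG}, needs only one level and reaches the optimal $n+1$ bits, which is better than our bound. He maintains a matching between empty and non-empty blocks across a moving barrier. His updates must relocate data, destroy accidental matches and handle several special cases.

Our structure has one level of blocks and one linked list, and it never moves data. Storing navigation information in empty blocks is an idea from~\cite{HK,KG,Hag17}, and threading a list through unused cells is classical in storage allocation~\cite[Section 2.5]{Knuth}. What we add is the choice of the blocks to link. For initialization we use the textbook method of~\cite[Exercise 2.12]{AHU}, as do~\cite{BCRS,HK}. The four-color BFS is due to Elmasry, Hagerup and Kammer~\cite{EHK}.

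\paragraph{DFS and its applications.}
The proof in~\cite{BCRS} stores a parent pointer of about $\lg d$ bits for each vertex of degree $d$. It locates these fields with a constant time select structure~\cite{Clark}. Kammer, Kratsch and Laudahn~\cite{KKL} and Hagerup~\cite[Section 4]{Hag18} also use select for this purpose. Hagerup has a very simple select-free algorithm for DFS alone, but it needs cross pointers, and he returns to select for cut vertices and bridges. Both papers also obtain further space bounds by the more involved method of stack restoration.

Constant time select is the hard part of the parent pointer proofs. Even the simplified linear space version of Baumann and Hagerup~\cite{BH} combines two composite reductions with two kinds of tables. Lemma~\ref{lem:fields} makes select unnecessary. Its choice of a unit from an average is in the spirit of Elias--Fano coding~\cite{Elias}, but we have not seen it used in this way.

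The graph theoretic ideas are not new. Chains are due to Schmidt~\cite{Schmidt}, the criteria for cut vertices and bridges go back to Tarjan~\cite{Tar72,Tar74}, and marking tree paths in a second DFS is done in~\cite{BCRS,KKL}. We use one mark bit per vertex and prove everything from a single invariant, so Schmidt's characterization theorem is not needed.

\subsection{Preliminaries}

A {\em BFS order} lists the vertices reachable from a start vertex by nondecreasing distance from it. In a connected undirected graph, a {\em cut vertex} is a vertex whose removal disconnects the graph, and a {\em bridge} is such an edge. The graph is {\em $2$-vertex connected} if $n\ge3$ and it has no cut vertex, and {\em $2$-edge connected} if $n\ge 2$ and it has no bridge.

For a DFS tree $T$ of such a graph, $p(x)$ denotes the parent of $x$ and $T_x$ the set of descendants of $x$, including $x$. Edges outside $T$ are {\em back edges}. We use the standard fact that every edge joins a vertex to one of its ancestors~\cite{Tar72}.

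\section{A dictionary with the findany operation}
\label{sec:dict}

The operation {\it findany} returns some element of the current set, or reports that the set is empty. A linked list of the non-empty blocks of the characteristic vector would support it, but those blocks have no room for links. So we link their empty neighbors.

\begin{theorem}\label{thm:dict}
A set $S\subseteq\{1,\dots,n\}$, initially empty, can be kept in $n+O(n/\lg n)$ bits so that initialization, insert, delete, search and findany take $O(1)$ worst case time, and $S$ can be enumerated in $O(|S|+1)$ time.
\end{theorem}

\begin{proof}
Let $q=\lceil(\lg n)/2\rceil$, $b=4q$ and $N=\lceil n/b\rceil$. Cut the characteristic vector of $S$, padded with zeros, into blocks $1,\dots,N$ of $b$ bits. Add two blocks $0$ and $N+1$ that always stay empty. Block $j$ has a flag bit $F[j]$ and a cell $C[j]$ of $b$ bits. Since $b\ge2\lg n$, a cell can hold two block numbers.

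Call block $j\le N$ a {\em guard} if it is empty and block $j+1$ is not. We maintain two invariants.
\begin{enumerate}
\item[(a)] $F[j]=1$ if and only if block $j$ is non-empty. In that case $C[j]$ holds its bits.
\item[(b)] The guards form a circular doubly linked list with header $N+1$. The two links of each list member $j$ are stored in $C[j]$.
\end{enumerate}

\paragraph{Search, insert and delete.}
By (a), we can read any block and recognize a guard in constant time. This gives search. To insert or delete, read the relevant block $j$, change one bit, and store the result $y$ as follows.
\begin{enumerate}
\item Unlink from the list those of $j-1$ and $j$ that are guards.
\item Set $C[j]:=y$. Set $F[j]:=1$ if $y\ne0$, and $F[j]:=0$ otherwise.
\item Link into the list those of $j-1$ and $j$ that are now guards.
\end{enumerate}
Only $j-1$ and $j$ can start or stop being guards. Step 2 destroys no link, because $j$ is not in the list at that time. Steps 1 and 3 destroy no data, because they write only to cells of empty blocks. So both invariants are preserved.

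\paragraph{Findany and enumeration.}
As block $0$ is empty, every maximal run of non-empty blocks is preceded by its own guard. Thus $S$ is empty if and only if there is no guard. Otherwise findany takes the first guard $j$ of the list and returns an element of block $j+1$. To enumerate $S$, go through the list, and after each guard walk along its run, reporting the elements of each block.

Both tasks take constant time per element if we can locate a $1$ in a block in constant time, since we can then clear that $1$ in a copy of the block and repeat. For this, split each block into four pieces of $q$ bits and reserve a table $P$ with $2^q$ entries. Whenever an element is inserted at position $t\in\{0,\dots,q-1\}$ of a piece, set $P[2^t]:=t$. If $z$ is a nonzero piece and its lowest $1$ is at position $t$, then
\begin{equation}\label{eq:low}
P[\,z-(z\mathbin{\textsc{and}}(z-1))\,]=P[2^t]=t ,
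\end{equation}
because this entry was written when that $1$ was inserted.

\paragraph{Initialization.}
We link the header to itself. The other cells and $P$ need no initialization. The flags are cleared on demand, in chunks of $b$ flags, by the method of~\cite{AHU}. Keep the numbers of the chunks cleared so far in $A[1..k]$, starting with $k=0$, and let $B[h]$ be the position of a cleared chunk $h$ in $A$. Whatever the memory held initially, chunk $h$ has been cleared if and only if $1\le B[h]\le k$ and $A[B[h]]=h$. Before accessing a chunk that fails this test, clear it, append it to $A$ and set $B[h]$.

\paragraph{Space.}
The cells take at most $n+3b$ bits and the flags $N+2$ bits. The arrays $A$ and $B$ have $O(n/\lg^2n)$ entries, and $P$ has at most $2\sqrt n$ entries, all of $O(\lg n)$ bits. The total is $n+O(n/\lg n)$ bits. \qed
\end{proof}

\section{Breadth First Search}
\label{sec:bfs}

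The colors take two bits per vertex, and the dictionaries only record where to look for grey vertices.

\begin{theorem}\label{thm:bfs}
The vertices of a directed or undirected graph can be listed in BFS order from a given vertex $s$ in $O(m+n)$ time with $2n+O(n/\lg n)$ bits.
\end{theorem}

\begin{proof}
Keep two bit vectors $X_0$ and $X_1$ indexed by the vertices, initially zero. A vertex is {\em white} if both its bits are $0$, {\em black} if both are $1$, and {\em $i$-grey} if only its bit in $X_i$ is $1$. Split the vertices into groups of $q=\lceil(\lg n)/2\rceil$ consecutive ones, and write $P[2^t]:=t$ for all $0\le t<q$. Applying~\eqref{eq:low} to a group's piece of $X_i\mathbin{\textsc{and}}(\textsc{not}\,X_{1-i})$ finds an $i$-grey vertex of the group in constant time, if there is one.

Let $D_0$ and $D_1$ be dictionaries from Theorem~\ref{thm:dict} over the $\lceil n/q\rceil$ groups. They take $O(n/\lg n)$ bits. Whenever a vertex becomes $i$-grey, we insert its group into $D_i$.

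Make $s$ $0$-grey, and run rounds $k=0,1,\dots$ until both dictionaries are empty. In round $k$, let $i=k\bmod2$ and repeat the following while $D_i$ is non-empty.
\begin{quote}
Take a group from $D_i$ by findany. If it has no $i$-grey vertex, delete it from $D_i$. Otherwise output one such vertex, make it black, and make its white out-neighbors $(1-i)$-grey.
\end{quote}
At all times $D_i$ contains every group with an $i$-grey vertex. So by induction, at the start of round $k$ the vertices at distance less than $k$ from $s$ are black, those at distance $k$ are $i$-grey, and the rest are white. Round $k$ therefore outputs exactly the vertices at distance $k$.

Each repetition blackens a vertex or deletes a group, and there are at most $n$ insertions. Each out-array is scanned once, so the time is $O(m+n)$. Unreached vertices, if any, are handled by restarting from the next white vertex, with one scan of $V$ serving all restarts. \qed
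\end{proof}

\section{DFS and applications in $O(n\lg(2+m/n))$ bits}
\label{sec:dfs}

Let $d_v$ be the total degree of $v$. We want to store, for each vertex, a position in one of its arrays. The fields have different lengths, and the problem is to find the field of a given vertex. We may waste a constant factor in space, and this makes the problem easy.

\begin{lemma}\label{lem:fields}
In $O(m+n)$ time and $O(n\lg(2+m/n))$ bits, one can set up an array whose entry $v$ holds any integer in $\{0,\dots,d_v\}$ and can be read or written in $O(1)$ time.
\end{lemma}

\begin{proof}
Entry $v$ fits in $\ell_v=1+\lfloor\lg(d_v+1)\rfloor=O(\lg n)$ bits. By concavity of the logarithm, $\sum_v\ell_v\le n+n\lg(1+2m/n)$.

Let $g=\lceil(\lg n)/4\rceil$, and split the vertices into groups of $g$ consecutive ones, the last possibly smaller. Consider a group of $k\le g$ vertices whose lengths $\ell_v$ sum to $L$. Call $c=\lceil L/g\rceil$ bits a {\em unit} of this group. Give each vertex $v$ of the group a field of $\lceil\ell_v/c\rceil$ units, and place these fields one after another.

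Rounding wastes at most $c-1<L/g$ bits per vertex. So the group occupies fewer than $2L\le2gc$ bits, that is, {\em fewer than $2g$ units, whatever its degrees are}. Measured in units, the boundaries of its fields are therefore integers
\[
0=o_0<o_1<\dots<o_k<2g .
\]
They are determined by the single number $\mu=\sum_i2^{o_i}<2^{2g}\le4\sqrt n$.

For each group, store $c$, $\mu$ and the bit address $a$ at which its fields begin. Also write $R[\mu][i]:=o_i$, for $0\le i\le k$, into one table $R$ shared by all groups. Groups with the same $\mu$ write the same values, so there is no conflict. The field of the $i$-th vertex of the group now consists of the bits
\[
a+c\cdot R[\mu][i-1],\ \dots,\ a+c\cdot R[\mu][i]-1 .
\]
Its length is less than $\ell_v+c=O(\lg n)$, so it can be accessed in constant time.

The fields take fewer than $2\sum_v\ell_v$ bits. The triples $(c,\mu,a)$ take $\lceil n/g\rceil\cdot O(\lg n)=O(n)$ bits, and $R$ takes $O(\sqrt n\lg^2n)$ bits. The setup makes a constant number of passes over each group, computing $\ell_v$ by repeated halving in $O(1+d_v)$ time. \qed
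\end{proof}

\subsection{DFS}

Take two arrays {\it next} and {\it up} from Lemma~\ref{lem:fields}, and a bit vector {\it seen}, initially zero. The entry $\mathit{next}[v]$ counts the out-neighbors of $v$ examined so far. The entry $\mathit{up}[v]$ is the position of the parent of $v$ in the in-array of $v$, so that $p(v)$ is available in constant time. The search from a root $r$ is as follows.

\medskip
\begin{algorithmic}
\State $v:=r$;\quad $\mathit{seen}[v]:=1$;\quad $\mathit{next}[v]:=0$ \Comment{$v$ is discovered}
\Loop
  \If{$\mathit{next}[v]$ is less than the out-degree of $v$}
    \State increment $\mathit{next}[v]$, and let $x$ be the $\mathit{next}[v]$-th out-neighbor of $v$
    \If{$\mathit{seen}[x]=0$}
      \State scan the in-array of $x$ for $v$, and store the position in $\mathit{up}[x]$
      \State $v:=x$;\quad $\mathit{seen}[v]:=1$;\quad $\mathit{next}[v]:=0$ \Comment{$v$ is discovered}
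    \EndIf
  \ElsIf{$v\neq r$} $v:=p(v)$
  \Else\ stop
  \EndIf
\EndLoop
\end{algorithmic}
\medskip

This is the textbook DFS, with parent pointers in place of the stack. We restart it from the next unseen vertex as long as one remains. Each array is scanned at most once as an in-array and once as an out-array, so the total time is $O(m+n)$.

\medskip
\noindent{\bf Remark (no in-arrays).}
If a directed graph is given by out-arrays only, we can replace {\it up} with a compressed stack, in the manner of~\cite{Asano,Barba,EHK}. The vertex above $v$ on the DFS stack is its $\mathit{next}[v]$-th out-neighbor. Hence any segment of the stack can be rebuilt from its lowest vertex.

Let $h=\lceil\lg n\rceil$. Keep the top of the stack in a buffer, and cut the rest into segments of $h$ vertices, storing only the lowest vertex of each. When the buffer reaches $2h$ vertices, its lower half becomes a segment. When it runs empty, the highest segment, if any, is rebuilt into it. Either event costs $O(h)$ time and leaves $h$ vertices in the buffer, so at least $h$ pushes or pops occur between two events, and also before the first. The extra cost is $O(n)$ time and $O(n)$ bits.

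\subsection{Applications of DFS}

Now let $G$ be connected and undirected, and let $T$ be the DFS tree, with root $r$. Its {\em chain decomposition}~\cite{Schmidt} is formed as follows. Take the vertices $v$ in order of discovery, and mark $v$. Each back edge from $v$ to a descendant $x$ then starts a chain. The chain goes from $v$ to $x$ and climbs $T$ until it meets a marked vertex, possibly $x$ itself, marking the vertices it passes.\footnote{Schmidt marks $v$ at this point only if a chain starts there. The chains are the same, since a chain started at a later vertex $u$ stays inside $T_u$, which does not contain $v$.}

Run the DFS once to fill {\it up}. Then clear {\it seen} and run it again. The second run builds the same tree, so $p(x)$ is available throughout for every $x\ne r$. When it discovers $v$, the unseen neighbors $x$ of $v$ are exactly the neighbors that are descendants of $v$. Those with $p(x)=v$ are the children of $v$, and the others are joined to $v$ by back edges. At this moment we call the following procedure, which uses one more bit vector for the marks, initially zero.

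\medskip
\noindent\textsc{Visit}$(v)$:
\begin{enumerate}
\item If $v\neq r$ and $v$ is unmarked, report the bridge $\{p(v),v\}$.
\item Let $\alpha$ be the number of unmarked children of $v$. If $\alpha\ge2$, or if $\alpha=1$ and $v\neq r$, report the cut vertex $v$.
\item Mark $v$. For each unseen neighbor $x$ of $v$ with $p(x)\neq v$, output a chain: write $v$ and $x$, and then, while $x$ is unmarked, mark $x$, set $x:=p(x)$ and write $x$.
\end{enumerate}
Step 3 is the definition of the chain decomposition. Each climb stops at $v$ at the latest. The other two steps rest on the following invariant.

\begin{lemma}\label{lem:marks}
When {\sc Visit}$(v)$ begins, a vertex $x\in T_v$ is marked if and only if some back edge joins $T_x$ to a proper ancestor of $v$.
\end{lemma}

\begin{proof}
Except during a climb, the set of marked vertices is closed under taking parents. Indeed, each vertex is visited after its parent, and each climb ends at a marked vertex. Suppose a back edge joins $y\in T_x$ to a proper ancestor $u$ of $v$. Then $y$ has been marked by the end of \textsc{Visit}$(u)$, and hence so has its ancestor $x$.

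Conversely, suppose $x$ is marked. No vertex of $T_v$ has been visited yet. So $x$ was marked by a climb that began with a back edge from some $u$, discovered before $v$, to some $y\in T_x$. Both $u$ and $v$ are ancestors of $y$, and $u$ was discovered first. Thus $u$ is a proper ancestor of $v$. \qed
\end{proof}

\begin{theorem}\label{thm:dfs}
DFS of a directed or undirected graph can be carried out in $O(m+n)$ time with $O(n\lg(2+m/n))$ bits. For a connected undirected graph, the same bounds suffice to output a chain decomposition, all bridges and all cut vertices, and to decide $2$-edge and $2$-vertex connectivity.
\end{theorem}

\begin{proof}
We have already dealt with the search itself and with the chains.

A back edge lies on a cycle, so it is not a bridge. A tree edge $\{p(v),v\}$ is a bridge if and only if no other edge leaves $T_v$. Any other such edge is a back edge to a proper ancestor of $v$. So Lemma~\ref{lem:marks}, with $x=v$, shows that Step 1 reports exactly the bridges.

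The vertices of $G-v$ split into connected sets: $T_x$ for each child $x$ of $v$ and, if $v\ne r$, the set $V\setminus T_v$. No edge joins two of the sets $T_x$. By Lemma~\ref{lem:marks}, an edge joins $T_x$ to $V\setminus T_v$ if and only if $x$ is marked when \textsc{Visit}$(v)$ begins. Hence $G-v$ has $\alpha$ components if $v=r$, and $\alpha+1$ components otherwise. So Step 2 reports exactly the cut vertices. The two connectivity tests follow.

Apart from its climbs, \textsc{Visit}$(v)$ takes $O(1+d_v)$ time. Every climbing step marks a new vertex, so all climbs together have at most $n$ steps. The working memory consists of two arrays from Lemma~\ref{lem:fields}, two bit vectors of length $n$, and $O(\lg n)$ further bits. \qed
\end{proof}

\section{Conclusions}

Both constructions use slack that the theorems already allow. The dictionary may spend one flag per block, which lets empty blocks carry links without being mistaken for data. The DFS may lose a constant factor in space, which lets each group of fields be rounded to a layout that fits in a word.

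Lemma~\ref{lem:fields} works for any fields of lengths between $1$ and $O(\lg n)$ that are known in advance. It can therefore replace select in other algorithms that allocate such fields and can afford a constant factor in space. It would be interesting to know whether the flags of Theorem~\ref{thm:dict} can be removed while keeping the update equally simple.

\end{document}
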